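# The entropies of reversible cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological entropies of reversible one-dimensional cellular automata are exactly the nonnegative Σ₂ real numbers. All these values occur on the binary full shift, and indeed on every sofic shift of positive entropy. This answers a question of Guillon and Zinoviadis. It also corrects the published characterization for general one-dimensional cellular automata, whose entropies turn out not always to be right-computable. Finally, no algorithm approximates the entropy of a reversible cellular automaton within any fixed additive or multiplicative error.

## 1. Introduction

An *endomorphism* of a subshift $X\subseteq A^{\mathbb Z}$ is a continuous self-map commuting with the shift. An *automorphism* is a bijective endomorphism. On a full shift these are the cellular automata (CA) and the reversible CA. We determine which numbers are their topological entropies.

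A real number is **Π₁**, or right-computable, if it is the infimum of a computable sequence of rationals. It is **Σ₂** if it equals $\sup_j\inf_n r_{j,n}$ for a computable array of rationals.

### Previous results

Lind [L] showed that a mixing shift of finite type has automorphisms of entropy $r\log\big(q(\lambda)q(1/\lambda)\big)$. Here $r\ge0$ is rational, $\lambda$ is a weak Perron number, and $q$ is a polynomial with nonnegative integer coefficients. These values are dense in $[0,\infty)$, and all are logarithms of algebraic numbers.

Without reversibility, Hurd, Kari and Culik [HKC] proved that entropy is uncomputable. Guillon and Zinoviadis [GZ] realized every nonnegative Π₁ number. Both constructions erase erroneous configurations with a spreading state, which a reversible CA cannot do. The conclusion of [GZ] asks for a characterization in the reversible case, and notes the difficulty of extending a reversible rule to all configurations.

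For reversible CA, Hotanen [Ho] proved that it is undecidable whether the entropy is zero. This does not exclude an approximation algorithm, nor does it give a noncomputable entropy. Kopra [K] proved that Lyapunov exponents of reversible CA cannot be approximated. See [CDKM] for a recent account.

### New results

**Theorem 1.** *Let $X$ be a sofic shift of positive entropy, for example $\{0,1\}^{\mathbb Z}$ or any infinite mixing shift of finite type. For a real number $\alpha\ge0$, the following are equivalent.*

1. *$\alpha$ is Σ₂.*
2. *$\alpha$ is the entropy of an endomorphism of $X$.*
3. *$\alpha$ is the entropy of an automorphism of $X$.*
4. *$\alpha$ is the entropy of a product of two involutive automorphisms of $X$.*

**Theorem 2.** *Fix such an $X$ and $0<\varepsilon<1$. No algorithm, given the local rule of an automorphism of $X$, distinguishes entropy less than $\varepsilon$ from entropy greater than $1/\varepsilon$.*

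For a continuous self-map $F$ of a nonempty subshift, let $N_F(w,T)$ count the patterns $(F^t(x)_i)_{|i|\le w,\ 0\le t<T}$. We call these patterns *traces*. By submultiplicativity in $T$,

$$h(F)=\sup_w h_w(F),\qquad h_w(F)=\lim_T\frac{\log N_F(w,T)}T=\inf_T\frac{\log N_F(w,T)}T. \tag{1}$$

Logarithms are natural. For an endomorphism of a sofic shift, $N_F$ is computable. So each $h_w(F)$ is Π₁, and $h(F)$ is Σ₂.

The sum of $4^{-n}$ over the halting set is Σ₂ but not Π₁. Theorem 1 therefore gives:

**Corollary 3.** *There is a reversible CA $F$ on $\{0,1\}^{\mathbb Z}$ whose entropy is not right-computable. It satisfies $h_w(F)<h(F)$ for every $w$.*

### A correction to the literature

Theorem 4 of [GZ] (arXiv numbering) states that the entropies of one-dimensional CA are exactly the nonnegative Π₁ numbers. The statement is repeated in [T, CDKM], and Corollary 3 contradicts it.

The realization half of that theorem is unaffected. The other half rests on the assertion, quoted there without proof as Theorem 3, that $h(F)=h_w(F)$ for some $w$. This holds for one-sided CA [JK, Proposition 2], but fails in general.

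Section 5 shows the mechanism. Two streams of information arrive from opposite sides of a finite gap, and wider gaps can permit higher rates. A window sees both streams only if it spans the gap.

### Method and credit

Our starting point is the construction of Jalonen and Kari [JK]. A control automaton decides where a reversible automaton of large entropy may run, and elsewhere the identity is applied. If the control survives, the entropy is visible. If it dies, the accumulated action is absorbed by a change of coordinates.

Their control is irreversible. We make the whole scheme reversible by giving each cell a local time, which moves forward or backward only where the control permits. Lemma 5 supplies the change of coordinates. The layer carrying the entropy in Section 5 is a linear analogue of their one-sided reversible example.

We also use the following ideas, and prove the versions we need.

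- Local times are due to Nakamura [N], and an invertible version appears in Wacker and Worsch [WW].
- Our entropy formula has the form familiar from skew products [MN, L].
- The marker method comes from [BLR, KR].
- Encoding a tiling by valuations at two primes is due to Aanderaa and Lewis [AL]. We use a variant of the Sudoku formulation of Greenfeld and Tao [GT].
- Converting densities into entropy follows [HM, GZ].

### Plan

A *constrained automaton* is a reversible CA $G$ on $A^{\mathbb Z}$ together with finitely many forbidden words. Its *domain* $\Omega$ consists of the points $x$ such that no $G^t(x)$, $t\in\mathbb Z$, contains a forbidden word. Its *entropy* is $h(G|_\Omega)$.

Section 2 removes the constraints while changing the entropy by an explicit function. Section 3 divides the entropy by any odd integer and transfers the map to $X$. Sections 4 and 5 construct constrained automata of prescribed entropy.

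## 2. Removing the constraints

**Proposition 4.** *From a constrained automaton one can compute a reversible CA $F$ on a full shift with the following properties. If $\Omega\neq\emptyset$ and $\gamma=h(G|_\Omega)$, then*

$$h(F)=2\log(2\cosh\gamma).$$

*If $\Omega=\emptyset$, then $h(F)\le\log4$.*

### 2.1 Construction

After grouping cells, we may assume that $G$ and $G^{-1}$ have local rules $g^+,g^-:A^3\to A$ of radius one, and that the forbidden words have length three.

Let $Q=A^2\cup\{\bot\}$ be the set of *colours*, and put $\Lambda=\{(i,y)\in\mathbb Z^2:i+y\text{ even}\}$. Each $(i,y)\in\mathbb Z^2\setminus\Lambda$ is the centre of a *diamond*. Its left, right, bottom and top vertices are $(i-1,y)$, $(i+1,y)$, $(i,y-1)$ and $(i,y+1)$.

A colouring of these four vertices is *legal* if the colours are, in this order,

$$(l_0,l_1),\quad(r_0,r_1),\quad(c_{-1},c_0),\quad(c_1,c_2),$$

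where for $e=0,1$ the word $l_ec_er_e$ is not forbidden and $g^\pm(l_ec_er_e)=c_{e\pm1}$. The colour $\bot$ occurs in no legal diamond. Two facts follow directly.

- Given the left and right colours of a legal diamond, the bottom and top colours determine each other.
- The colourings of $\Lambda$ with all diamonds legal are exactly the maps $z(i,y)=(G^y(x)_i,G^{y+1}(x)_i)$ with $x\in\Omega$.

A configuration of $F$ consists of colours $q_i\in Q$ and *slopes* $s(i+\frac12)\in\{\pm1\}$, for $i\in\mathbb Z$. The *gate at $i$* acts on the triple $(s(i-\frac12),q_i,s(i+\frac12))$. It exchanges

$$(-1,\ q,\ +1)\longleftrightarrow(+1,\ q',\ -1)$$

whenever the diamond with left $q_{i-1}$, right $q_{i+1}$, bottom $q$ and top $q'$ is legal. Otherwise it does nothing.

Each gate is an involution, and gates at sites of equal parity commute. Let $J_0$ apply all even gates and $J_1$ all odd gates, and set

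$$F=J_1J_0.$$

Group $q_{2j},q_{2j+1},s(2j+\frac12),s(2j+\frac32)$ into one *block*. Then $F$ is a reversible CA over $B=Q^2\times\{\pm1\}^2$, and each gate involves exactly two adjacent blocks.

### 2.2 Heights

Follow any configuration through $T$ iterations of $F$. Use times $t=0,\dots,2T$, where step $t$ leads from time $t$ to time $t+1$ and applies $J_{t\bmod2}$. Write $s_t$ for the slopes at time $t$.

Define *heights* $\eta_t(i)$ as follows. Initially $\eta_0(0)=0$ and $\eta_0(i+1)-\eta_0(i)=s_0(i+\frac12)$. A gate that replaces a bottom colour by a top colour raises the height of its site by 2, and the opposite move lowers it by 2. At all times the slopes are the height differences, and $(i,\eta_t(i))\in\Lambda$.

Let $\mathcal V\subseteq\Lambda$ be the set of visited points $(i,\eta_t(i))$. Let $a$ and $b$ be the minimum and maximum of $\eta_t(0)$.

**Lemma 5.**

(i) *There is a map $z:\mathcal V\to Q$ such that site $i$ has colour $z(i,\eta_t(i))$ at every time $t$.*

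(ii) *If the bottom and top of a diamond lie in $\mathcal V$, then so do its other vertices, and $z$ colours it legally.*

(iii) *$\mathcal V$ contains $\mathcal D=\{(i,y)\in\Lambda:a+|i|\le y\le b-|i|\}$. Every $(i,y)\in\mathcal V$ satisfies $a-|i|\le y\le b+|i|$.*

*Proof.* (i) Suppose $\eta_t(i)=\eta_{t'}(i)=y$ with $t\le t'$. We show that the two colours agree by induction on $t'-t$, simultaneously for all $i$. This is clear if $t'-t\le1$. If the height is also $y$ at an intermediate time, apply the induction hypothesis twice.

Otherwise the height stays on one side of $y$ in between, say above. Then site $i$ moves up at step $t$ and down at step $t'-1$. At both times $t+1$ and $t'-1$, the sites $i-1,i,i+1$ have heights $y+1,y+2,y+1$. By induction they have the same colours at these two times. The legal diamonds used in the two moves thus have the same left, right and top colours. So they have the same bottom colour.

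(ii) At some step the site moved between the bottom and the top, and this move used a legal diamond.

(iii) We have $|\eta_t(i)-\eta_t(0)|\le|i|$, and a height changes by $0$ or $\pm2$ at each step. ∎

To compute $h(F)$, we observe the colours at the sites $|i|\le w$ and the slopes between them, at times $0,2,\dots,2T$. Let $M(w,T)$ be the number of possible observations. These windows exhaust the coordinates, so

$$h(F)=\sup_w\lim_T\tfrac1T\log M(w,T).$$

We take $w\ge2$ even and write $H_j=\eta_{2j}(0)$.

### 2.3 Lower bound

Let $x\in\Omega$, with associated colouring $z$ of $\Lambda$. Choose arbitrary initial slopes and set $q_i=z(i,\eta_0(i))$. Then every gate exchanges its two slopes, and the colours remain $z(i,\eta_t(i))$. Hence

$$s_{2j}(\pm\tfrac12)=s_0\big(\pm(2j+\tfrac12)\big)\qquad(0\le j<T).$$

These $2T$ signs can be chosen freely, and the observation records them. They determine all the $H_j$, since $H_{j+1}-H_j=s_{2j}(\frac12)-s_{2j}(-\frac12)$. The observation therefore determines the height of every observed colour.

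Each site $|i|\le w$ starts at height at most $w$ and ends at height at least $H_T-w$. It moves at most once between observations. So the observation determines $G^y(x)_i$ for $|i|\le w$ and $w\le y\le H_T-w$.

Put $\gamma_w=h_w(G|_\Omega)$. By (1), each choice of the signs gives at least $e^{\gamma_w(H_T-2w)}$ observations as $x$ varies. This bound is trivial when $H_T<2w$. Summing over the signs gives

$$M(w,T)\ge e^{-2w\gamma_w}(2\cosh\gamma_w)^{2T}.$$

Letting $T$ and then $w$ tend to infinity, we get $h(F)\ge2\log(2\cosh\gamma)$.

### 2.4 Upper bound

Now consider arbitrary configurations. Put $\gamma=0$ if $\Omega$ is empty. Fix $\beta>\gamma$ and $w$. Constants below may depend on these and on the automaton, but not on $T$.

**Step 1. Given $a$ and $b$, there are at most $Ce^{\beta(b-a)}$ possibilities for the partial colouring $z$ on the strip $|i|\le w$.**

By (1), there is an even $L$ such that at most $e^{\beta L}$ patterns on $R=\Lambda\cap([-w,w]\times[0,L))$ extend to legal colourings of $\Lambda$. By compactness, there is $r$ such that a pattern on $R$ extends legally to $\Lambda$ whenever it extends legally to the $r$-neighbourhood of $R$.

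Partition the strip into the translates $R+(0,jL)$. At most $(b-a)/L$ of them have their $r$-neighbourhood inside $\mathcal D$. By Lemma 5, each of these carries one of at most $e^{\beta L}$ patterns. By Lemma 5(iii), only boundedly many other translates meet $\mathcal V$. Each of those has at most $(|Q|+1)^{|R|}$ partial colourings. This proves Step 1.

For $0\le j<T$, define the *boundary signs*

$$u_j=s_{2j+1}(w-\tfrac12),\qquad v_j=-s_{2j+1}(-w+\tfrac12).$$

Let $D(u,v)$ be the maximum of $\big|\sum_{j\in I}(u_j+v_j)\big|$ over all intervals $I\subseteq[0,T)$.

**Step 2. We have $b-a\le D(u,v)+5w$.**

Call a time $t$ *deep* if $a+2w\le\eta_t(0)\le b-2w$. At a deep time, both points $(i,\eta_t(i)\pm2)$ lie in $\mathcal D$ for every $|i|<w$. By Lemma 5, every gate applied at such a site and time exchanges its two slopes.

Suppose the times $2j+1,\dots,2j+w$ are deep. The slopes $u_j$ and $-v_j$ then travel inward by one site per step. They reach $\frac12$ and $-\frac12$ at time $2j+w$, so

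$$H_{j+w/2+1}-H_{j+w/2}=u_j+v_j. \tag{2}$$

We may assume $b-a>4w$. Then there are $j_0<j_1$ with $\{H_{j_0},H_{j_1}\}=\{a+2w,b-2w\}$ such that all times in $[2j_0,2j_1]$ are deep. Formula (2) covers all increments of $H$ between $j_0$ and $j_1$, except at most the first $w/2$. These exceptions contribute at most $w$ in absolute value. Hence $b-a-4w\le w+D(u,v)$.

**Step 3. Counting.**

The observation is determined by the $2w$ initial slopes in the window, the signs $u,v$, and the restriction of $z$ to the strip. Indeed, the current heights in the window determine the current colours through $z$. These determine the action of the gates at $|i|<w$, while $u$ and $v$ give the new heights at $\pm w$.

There are at most $(T+1)^2$ pairs $(a,b)$. Steps 1 and 2 therefore give

$$M(w,T)\le C'(T+1)^2\sum_{u,v}e^{\beta D(u,v)}.$$

Moreover,

$$\sum_{u,v}e^{\beta D(u,v)}\le\sum_I\sum_{\pm}\sum_{u,v}e^{\pm\beta\sum_{j\in I}(u_j+v_j)}\le2(T+1)^2(2\cosh\beta)^{2T}.$$

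Thus $h(F)\le2\log(2\cosh\beta)$. Letting $\beta$ decrease to $\gamma$ proves Proposition 4. ∎

## 3. Slowing down inside a sofic shift

Fix a sofic shift $X$ of positive entropy. Call two words *interchangeable* if replacing one by the other inside a word never changes membership in the language of $X$. This language is regular, so there are finitely many interchangeability classes. A word is *unbordered* if two distinct occurrences of it can never overlap.

**Lemma 6.** *For every $M$ one can find an unbordered word $m$ and a set $W$ of $M$ interchangeable nonempty words, of a common length less than $|m|$, such that every concatenation $\cdots my_{-1}my_0my_1\cdots$ with $y_i\in W$ lies in $X$.*

*Proof.* Take a strongly connected labelled graph presenting a subshift $X_0\subseteq X$ of positive entropy. Let $c$ bound the directed distances in this graph, and let $E$ be the number of interchangeability classes. Choose $n\ge1$ such that $X_0$ has at least $ME(2c+1)^2$ words of length $n$.

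The shift $X_0$ has a periodic point of least period greater than $n+2c$. Let $m$ be the lexicographically least rotation of its period word. This is a Lyndon word, so it is unbordered. Fix a path labelled $m$.

Every word of length $n$ in $X_0$ occurs in the label of a path from the end of this path to its start, of length between $n$ and $n+2c$. Each such label contains at most $2c+1$ words of length $n$. By the pigeonhole principle, $M$ distinct such labels have the same length and the same class. ∎

**Proposition 7.** *Given $F$ as constructed in Section 2 and an odd $k\ge1$, one can compute involutive automorphisms $I_0,I_1$ of $X$ with $h(I_1I_0)=h(F)/k$.*

*Proof.* Apply Lemma 6 and identify $W$ with $B\times\mathbb Z/k\mathbb Z$. A *slot* of a point of $X$ is the interval occupied by $y$ in an occurrence of $mym$ with $y\in W$. It holds a block and a *phase* $\phi\in\mathbb Z/k\mathbb Z$. Two slots are *adjacent* if they share a flanking copy of $m$.

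No occurrence of $m$ meets a slot, because $m$ is unbordered and longer than the slot. So slots are disjoint, and rewriting their contents within $W$ preserves the set of slots. It also preserves membership in $X$, by interchangeability and closedness.

Define two maps.

- $I_0$ applies the even gate between every two adjacent slots that both have phase $0$. It then replaces every phase $\phi$ by $-\phi$.
- $I_1$ applies the odd gate between every two adjacent slots that both have phase $(k+1)/2$. It then replaces every phase $\phi$ by $1-\phi$.

In each case the distinguished phase is the unique fixed point of the reflection. So both maps are involutive automorphisms. Their product $\Phi=I_1I_0$ adds 1 to every phase.

A *run* is a maximal chain of adjacent slots with equal phases. Runs are preserved, and no gate is ever applied between different runs. During $k$ iterations of $\Phi$, each run receives its internal even gates once and its internal odd gates once. Thus $\Phi^k$ acts on a run as $J_1J_0$ or as its conjugate $J_0J_1$, with the gates across the ends of the run omitted.

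Consider the continuous map that overwrites the block in every slot with a fixed block. It is invariant under $\Phi^k$, so each ergodic measure of $\Phi^k$ is carried by one of its fibres. By the variational principle, $h(\Phi^k)$ is the supremum of the entropies on these fibres.

On a fibre, $\Phi^k$ is the direct product of its actions on the runs. The finite runs give a product of permutations of finite sets, which has entropy zero. A bi-infinite run gives entropy $h(F)$, and such runs exist by Lemma 6.

In the remaining case there is at most one left-infinite run and at most one right-infinite run. A block with both colours $\bot$ disables every gate involving it. Hence the product of the two half-line systems is conjugate to a subsystem of $F$, and has entropy at most $h(F)$.

Therefore $k\,h(\Phi)=h(\Phi^k)=h(F)$. ∎

## 4. Arrays with p-adic structure

Let $p\in\{7,11\}$. For a nonzero $p$-adic integer $\lambda\in\mathbb Z_p$, let $\nu_p(\lambda)$ be its valuation. Let $f_p(\lambda)\in\mathbb F_p^\times$ be the residue of $\lambda/p^{\nu_p(\lambda)}$. In this section congruences are modulo $p$, and $n$ ranges over $0\le n<121$. Note that $121\ge p^2$.

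A word $(g(n))_n$ over $\mathbb F_p^\times$ *fits* a pair $(\lambda,\mu)\in\mathbb Z_p^2\setminus\{(0,0)\}$ if

$$g(n)=f_p(\lambda+\mu n)\quad\text{whenever }\lambda+\mu n\ne0.$$

It is *$p$-linear* if it fits some pair. Dividing by a power of $p$, we can make the pair *primitive*, meaning nonzero modulo $p$. For a primitive pair:

- **(F1)** $g(n)\equiv\lambda+\mu n$ whenever the right side is nonzero modulo $p$. This excludes at most one residue class of $n$.
- **(F2)** If $\lambda+\mu n_0=p\kappa$ with $\kappa\in\mathbb Z_p$, then $g(n_0+pk)\equiv\kappa+\mu k$ whenever the right side is nonzero modulo $p$.

We repeatedly use that two affine functions on $\mathbb F_p$ agreeing at two points are equal.

For $e\in\{0,1\}$, say that a pair has *jump $e$* if $\lambda$ and $\lambda+\mu$ are nonzero and $\nu_p(\lambda+\mu)=\nu_p(\lambda)+e$.

**Lemma 8.** *If a word fits a pair with jump $e$, then every pair that it fits has jump $e$.*

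In this case we say that the word has jump $e$.

*Proof.* It suffices to consider primitive pairs. Such a pair has jump $e$ exactly when $p\nmid\lambda$ and $\nu_p(\lambda+\mu)=e$. By (F1), any two primitive pairs fitted by the word are congruent. This settles $e=0$.

If $e=1$, then $\mu$ is a unit. Apply (F2) to both pairs, with $n_0=1$ and $0\le k<p$. It shows that they have the same value of $(\lambda+\mu)/p$ modulo $p$. ∎

A *$p$-array* is a map $g:\{0,\dots,120\}\times\mathbb Z\to\mathbb F_p^\times$ such that $n\mapsto g(n,a+bn)$ is $p$-linear for all integers $a,b$. The next lemma is a variant of the structure theorem for Sudoku solutions in [GT].

**Lemma 9.** *Let $g$ be a $p$-array. Suppose there are integers $D_1,E_1$ such that $g(n,m)\equiv m+D_1n+E_1$ whenever the right side is nonzero modulo $p$. Then there are $D\equiv D_1$ and $E\equiv E_1$ in $\mathbb Z_p$ such that*

$$g(n,m)=f_p(m+Dn+E)\quad\text{whenever }m+Dn+E\ne0.$$

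*Proof.* We construct integer forms $\ell_j=m+D_jn+E_j$ such that $g=f_p(\ell_j)$ wherever $p^j\nmid\ell_j$. The case $j=1$ is the hypothesis. Given $\ell_j$, define

$$g'(n,u)=g(n,\ p^ju-D_jn-E_j).$$

This is again a $p$-array. It suffices to find integers $D',E'$ such that

$$g'(n,u)\equiv u+D'n+E'\quad\text{whenever the right side is nonzero modulo }p. \tag{3}$$

Indeed, $\ell_{j+1}=\ell_j+p^j(D'n+E')$ then has the required property, and the coefficients of the forms $\ell_j$ converge in $\mathbb Z_p$.

*Step 1: lines of unit slope.* Fix $0\le n_0<p$ and integers $a,b$ with $p\nmid b$. Read $g$ along the line on which

$$\ell_j=p^{j-1}\big(pa+b(n-n_0)\big).$$

The resulting word is congruent to $b(n-n_0)$ for $n\not\equiv n_0$. By (F1), any primitive pair that it fits satisfies $\mu\equiv b$ and $\lambda+\mu n_0\equiv0$. By (F2), there is $c\in\mathbb F_p$ such that, along the line $u=a+bk$,

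$$g'(n_0+pk,u)\equiv u-c\quad\text{whenever }u\not\equiv c. \tag{4}$$

*Step 2: the constant $c$ depends only on $n_0$.* Take two such lines $(a_1,b_1)$ and $(a_2,b_2)$, with constants $c_1$ and $c_2$. For $0\le k\le p-2$ put

$$u=a_1+b_1k,\qquad u'=a_2+b_2(k+1).$$

The difference $u'-u$ vanishes identically modulo $p$ only if $b_1\equiv b_2\equiv a_1-a_2$. Since $p$ is odd, this cannot hold for both orderings of the lines. So we may assume that $u\equiv u'$ for at most one $k$.

At most four further values of $k$ put $u$ or $u'$ in $\{c_1,c_2\}$ modulo $p$. Since $p-1\ge6$, some $k$ avoids all these cases.

The line through $(k,u)$ and $(k+1,u')$ has unit slope. Let $c$ be its constant. By (4), we have $c=c_1$ or $c\equiv u$, and also $c=c_2$ or $c\equiv u'$. As $u\not\equiv u'$, it follows that $c\in\{c_1,c_2\}$. Hence $c\not\equiv u,u'$, and so $c_1=c=c_2$.

Every point $(k,u)$ lies on a line of unit slope. We thus have a function $c:\mathbb F_p\to\mathbb F_p$ with $g'(n,u)\equiv u-c(n)$ whenever $u\not\equiv c(n)$.

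*Step 3: the function $c$ is affine.* Choose $u$ whose residue has at most one preimage under $c$. Applying (F1) to the word $g'(\cdot,u)$ gives

$$c(n)\equiv-D'n-E'+e(n)$$

for some integers $D',E'$, where $e$ vanishes outside at most two residues.

Choose an integer $v$ whose residue is neither zero nor a value of $e$. Along the line $u=v-D'n-E'$, the word of $g'$ is $v-e(n)$ for every $n$. A primitive pair that it fits satisfies $\lambda+\mu n\equiv v$ on at least $p-3$ residues, hence on all residues. By (F1) the word is constantly $v$. So $e=0$, which proves (3). ∎

## 5. Constrained automata with prescribed entropy

**Proposition 10.** *Every Σ₂ number $\gamma\ge\log2$ is the entropy of a constrained automaton with nonempty domain.*

The construction has two parameters. One is an integer $K\ge2$. The other is an effectively closed set $P\subseteq\Delta^{\mathbb N}$, where $\Delta=\{0,\dots,6\}\times\{0,1\}$. *Effectively closed* means that some Turing machine halts exactly on the inputs outside $P$. For a sequence $(d_j,\varphi_j)_{j\ge0}$ in $\Delta^{\mathbb N}$, put

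$$\rho=\sum_{j\ge0}d_j7^{-j-1}\in[0,1].$$

We use the standard encoding of a computation as a tiling of a quadrant (see [R]). From the machine one computes a finite set $\Gamma$, relations $R_h,R_v\subseteq\Gamma^2$, subsets $\Gamma_{\rm left},\Gamma_{\rm bot}\subseteq\Gamma$, and a map $\pi:\Gamma\to\Delta$. A *tiling* is a map $\tau:\mathbb N^2\to\Gamma$ such that, for all $j,l$,

$$(\tau(j,l),\tau(j+1,l))\in R_h,\qquad(\tau(j,l),\tau(j,l+1))\in R_v,$$

$$\tau(0,l)\in\Gamma_{\rm left},\qquad\tau(j,0)\in\Gamma_{\rm bot}.$$

In every tiling, $\pi(\tau(j,l))$ is independent of $l$, and the sequences $(\pi(\tau(j,0)))_j$ arising from tilings are exactly the members of $P$.

Concretely, row $l$ describes the machine at time $l$, on a one-way tape with a read-only input track. Each tile records a tape cell and its neighbours. The boundary conditions force an initial configuration, and halting states are omitted.

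### 5.1 The control layer

The control layer consists of 121 tracks $a_0,\dots,a_{120}$. For each $p\in\{7,11\}$, every letter has a *residue* $r_p\in\mathbb F_p$ and a *digit* $g_p\in\mathbb F_p^\times$. The letters of tracks 0 and 1 also have a *tile* $\theta\in\Gamma$.

The automaton $G$ shifts track $n$ by $n$ cells. So at time $t$, cell $i$ holds the letters $(a_n(i+nt))_n$. We impose the following local constraints, for both primes.

- **(C1)** Along each track, $r_p$ increases by 1 from one cell to the next. In each letter, $g_p=r_p$ if $r_p\ne0$.
- **(C2)** In each cell, the residues $r_p$ form an affine function of $n$ modulo $p$, and the digits $g_p$ form a $p$-linear word.
- **(C3)** Let $\theta_0,\theta_1$ be the two tiles in a cell. If its digit words for $7$ and $11$ have jumps $(0,0)$, then $\theta_0=\theta_1$. If they have jumps $(1,0)$, then $(\theta_0,\theta_1)\in R_h$. If they have jumps $(0,1)$, then $(\theta_0,\theta_1)\in R_v$.
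- **(C4)** On track 0, $r_7\ne0$ implies $\theta\in\Gamma_{\rm left}$, and $r_{11}\ne0$ implies $\theta\in\Gamma_{\rm bot}$.

Call the control layer *valid* if these hold at all times.

**Lemma 11.** *For every valid control layer there are forms $\ell_p(n,m)=m+D_pn+E_p$ over $\mathbb Z_p$ and a tiling $\tau$ such that each letter $a_n(m)$ satisfies:*

- *$r_p=\ell_p\bmod p$;*
- *$g_p=f_p(\ell_p)$ if $\ell_p\ne0$;*
- *$\theta=\tau(\nu_7(\ell_7),\nu_{11}(\ell_{11}))$ if $n\le1$ and both forms are nonzero.*

*Conversely, for every tiling $\tau$, these formulas with $\ell_7=\ell_{11}=m+\frac12$ define a valid control layer.*

*Proof.* By (C1) and (C2), the residue $r_p$ of $a_n(m)$ has the form $m+D_1n+E_1$, and the digits form a $p$-array. Lemma 9 gives the forms $\ell_p$.

When both forms are nonzero at a position, call $(\nu_7(\ell_7),\nu_{11}(\ell_{11}))$ its *level*. By the Chinese remainder theorem, every element of $\mathbb N^2$ is a level on every track.

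Any two letters $a_0(m)$ and $a_1(m')$ meet, in cell $m$ at time $m'-m$. If both have levels, the digit word for $p$ in that cell fits the pair with

$$\lambda=\ell_p(0,m),\qquad\lambda+\mu=\ell_p(1,m').$$

The first clause of (C3) now shows that all positions of a given level on tracks 0 and 1 carry the same tile. This defines $\tau$. The other clauses of (C3), together with (C4), show that $\tau$ is a tiling.

For the converse, $m+\frac12$ is a nonzero element of $\mathbb Z_p$ for every integer $m$. Conditions (C1), (C2) and (C4) are immediate. By Lemma 8, the jumps in (C3) are the true differences of levels, so (C3) holds too. ∎

Write $\pi(\theta)=(d,\varphi)$. A letter of track 1 is *open* if its digit $g_7$, viewed in $\{1,\dots,6\}$, is at most $d$. A letter of track 0 is a *socket* if $\varphi=1$ and $r_{11}\ne0$.

**Lemma 12.** *Consider a valid control layer whose tiling encodes $(d_j,\varphi_j)_j\in P$.*

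(i) *Any $T\ge2$ consecutive letters of track 1 include $\rho T+O(\log T)$ open letters, with an absolute implied constant.*

(ii) *If track 0 contains two sockets, then $\varphi_j=1$ for some $j$.*

(iii) *The number of words of length $L$ occurring on the tracks of all valid control layers together is at most $\exp O(\log^2L)$.*

*Proof.* (i) Let $J=\lceil\log_7T\rceil$. The positions with $\nu_7(\ell_7)=j$ and a given digit form one residue class modulo $7^{j+1}$. The interval contains $T7^{-j-1}+O(1)$ of them. Sum over $j<J$ and over the $d_j$ digits that are at most $d_j$. At most one position of the interval has $7^J\mid\ell_7$, and at most one has $\ell_{11}=0$. The omitted tail of $\rho T$ is at most 1.

(ii) Both sockets have $\ell_{11}\ne0$, and at most one has $\ell_7=0$. So one of them has a level $(j,0)$, and then $\varphi_j=1$.

(iii) Let $L\ge2$ and $J=\lceil\log_7L\rceil$. The word is determined by three pieces of data: the values $\ell_p\bmod p^J$ at its first position, the restriction of $\tau$ to $[0,J)^2$, and the letters at the at most two positions where $p^J\mid\ell_p$ for some $p$. This gives $O(77^J|\Gamma|^{J^2})$ words. ∎

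### 5.2 The payload layer

Each cell also has a *direction* $\zeta_i\in\{-1,0,1\}$, which never changes, and a *payload* in $\mathbb Z/K\mathbb Z$ obeying

$$x_i(t+1)+x_i(t-1)=x_{i+\zeta_i}(t). \tag{5}$$

At time $t$ the cell stores the pair $(x_i(t-1),x_i(t))$. Equation (5) can be solved in either time direction. Together with the track shifts, it therefore defines a reversible CA $G$ on a full shift.

Call $i$ a *port* if $\zeta_i\ne0$ and $\zeta_{i-\zeta_i}=0$. We add two constraints.

- **(C5)** We have $\zeta_{i+1}-\zeta_i\in\{0,1\}$. If $\zeta_i=0$, then $x_i(t)=0$.
- **(C6)** At a port, the letter of track 0 is a socket, and $x_i(t)=0$ unless the current letter of track 1 is open.

Let $\Omega$ be the domain defined by (C1)–(C6). If $P$ is empty, then so is $\Omega$, by Lemma 11.

**Lemma 13.** *Suppose that some sequence in $P$ has some $\varphi_j=1$. Let $\delta$ be the supremum of $\rho$ over all such sequences, and suppose $\delta\ge\frac12$. Then $\Omega\neq\emptyset$ and $h(G|_\Omega)=2\delta\log K$.*

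*Proof. Lower bound.* Take a sequence in $P$ with $\varphi_j=1$, and the corresponding control layer from the converse part of Lemma 11. All positions of level $(j,0)$ on track 0 are sockets. Choose two of them, $i_-$ and $i_+$, with $i_+\ge i_-+2$. Set $\zeta_i=-1$ for $i\le i_-$, set $\zeta_i=1$ for $i\ge i_+$, and set $\zeta_i=0$ in between.

At the two ports, choose the payload freely at open times and set it to zero at other times. Set it to zero between the ports. Equation (5) then defines all other columns successively, moving outward from the ports. Every such choice gives a point of $\Omega$.

By Lemma 12(i), a fixed window containing both ports has at least $K^{2\rho T-O(\log T)}$ traces of length $T$. Taking the supremum over the sequences gives $h(G|_\Omega)\ge2\delta\log K$.

*Upper bound.* Fix the window $[-w,w]$ and the times $0\le t<T$. The control trace is determined by 121 track words of length at most $2w+1+120T$. By Lemma 12(iii), there are $e^{o(T)}$ choices for the control trace and the directions in the window. Fix a choice that occurs in $\Omega$.

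The cells of direction $+1$ in the window form an interval. By (5), their payload trace is determined by the leftmost of these columns during the times $-2w-1\le t<T+2w$. Likewise, the payload trace on the cells of direction $-1$ is determined by the rightmost such column.

If the window does not contain both directions $+1$ and $-1$, this leaves at most $K^{T+4w+1}$ payload traces.

If it contains both, the two determining columns are ports. By (C6) and Lemma 12(ii), the control layer has $\rho\le\delta$. Each port is therefore open at no more than $\delta T+O(\log T)$ times in $[0,T)$, and the control trace determines these times. This leaves at most $K^{2\delta T+O(\log T)+8w+2}$ payload traces.

Hence $h_w(G|_\Omega)\le\max(1,2\delta)\log K=2\delta\log K$ for every $w$. ∎

### 5.3 Proof of Proposition 10

A computable, continuous, nondecreasing function $\psi:\mathbb R\to\mathbb R$ maps Σ₂ numbers to Σ₂ numbers. Indeed, $\psi$ commutes with suprema and infima of bounded sets. For rational $r$, the number $\psi(r)$ is the infimum of a sequence of rationals computable uniformly in $r$.

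Let $K=\lfloor e^\gamma\rfloor\ge2$. Then $K\le e^\gamma\le K^2$, so $\delta=\gamma/(2\log K)$ is a Σ₂ number in $[\frac12,1]$. Write

$$\delta=\sup_j\delta_j,\qquad\delta_j=\inf_n r_{j,n},$$

with computable nonnegative rationals $r_{j,n}$. Define

$$P=\{(d_j,\varphi_j)_j:\ \rho\le\delta_j\text{ for every }j\text{ with }\varphi_j=1\}.$$

A sequence lies outside $P$ exactly when, for some $j$ with $\varphi_j=1$, a partial sum of $\rho$ exceeds some $r_{j,n}$. So $P$ is effectively closed.

Every sequence in $P$ with some $\varphi_j=1$ has $\rho\le\delta$. Conversely, each value $\delta_j$ is attained: let $d$ be a base-7 expansion of $\delta_j$, and let $\varphi$ be the indicator of $\{j\}$. Lemma 13 now gives entropy $2\delta\log K=\gamma$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 1.** The implications 4 ⇒ 3 ⇒ 2 are trivial, and 2 ⇒ 1 follows from formula (1).

For 1 ⇒ 4, the identity handles $\alpha=0$. Let $\alpha>0$ be Σ₂. Choose an odd $k$ with $k\alpha\ge2\log\frac52$, and put

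$$\gamma=\operatorname{arcosh}\big(\tfrac12e^{k\alpha/2}\big)\ge\log2.$$

This number is Σ₂, by the observation in Section 5.3 applied to $\psi(x)=\operatorname{arcosh}\max(1,\frac12e^{kx/2})$.

Proposition 10 gives a constrained automaton of entropy $\gamma$. Proposition 4 turns it into a reversible CA of entropy $2\log(2\cosh\gamma)=k\alpha$. Proposition 7 then gives a product of two involutive automorphisms of $X$ with entropy $\alpha$. ∎

**Proof of Theorem 2.** Choose an odd $k$ with $(\log4)/k<\varepsilon$. Then choose $K$ with $(4\log K)/k>1/\varepsilon$.

Given a Turing machine $\mathcal M$, let $P$ be empty if $\mathcal M$ halts on the empty input. Otherwise let $P$ consist of the constant sequence $(6,1),(6,1),\dots$. This set is effectively closed, uniformly in $\mathcal M$.

The constructions of Sections 5, 2 and 3 are effective. In particular, the $p$-linear words and their jumps form fixed finite tables, independent of $\mathcal M$. So we can compute the resulting automorphism $\Phi$ of $X$ from $\mathcal M$.

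If $\mathcal M$ halts, then $\Omega=\emptyset$, and $h(\Phi)\le(\log4)/k<\varepsilon$. If it does not halt, Lemma 13 gives $\gamma=2\log K$, and

$$h(\Phi)=\frac{2\log(2\cosh\gamma)}k\ge\frac{4\log K}k>\frac1\varepsilon.$$

An algorithm distinguishing the two cases would therefore decide the halting problem. ∎
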